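\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\mle}{\widehat\theta_n}
\newcommand{\Ln}{\widehat L_n}
\newcommand{\Ex}{\mathcal E_n}
\newcommand{\gauss}{\mathsf N}
\newcommand{\di}{\mathrm d}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\title{Sharp finite-sample risk of the maximum likelihood estimator\\ in logistic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

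\begin{document}
\maketitle

\begin{abstract}
In well-specified logistic regression, the rescaled excess risk of the maximum likelihood estimator (MLE) is asymptotically $\chi^2$. We ask for which sample sizes and designs the corresponding quantile bound is valid. For a Gaussian design in dimension $d$, with signal strength $B$ and failure probability $e^{-t}$, Chardon, Lerasle and Mourtada proved this bound up to a large constant once $n\gtrsim B(d+t)$. For other light-tailed designs their results lose factors $\log^4B$. We show that a sample size of order $B(d+t)$ gives the $\chi^2$ quantile itself, up to a factor $1+\eps$, for every design with moments of order $q>2$ near the decision boundary and a non-degenerate Fisher information. This covers log-concave designs and heavy-tailed Student designs. It also covers product designs in typical directions up to exponentially large $B$, which answers a question of these authors. Finally, we find the exact logarithmic corrections for their regular designs and for a misspecified model with Gaussian design.
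\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Classical theory predicts the risk of the MLE in logistic regression exactly, but only in the limit of a large sample. This paper shows that the prediction is already a valid upper bound, leading constant included, when the sample size is a constant multiple of what is needed for the MLE to exist under a Gaussian design. Neither Gaussian nor light-tailed covariates are required.

\subsection{Problem setting and main questions}

Let $d\geq2$, and let $(X_i,Y_i)_{i\leq n}$ be independent copies of a pair $(X,Y)\in\R^d\times\{-1,1\}$. We assume throughout that $\E[XX^\top]$ is finite and invertible. The logistic loss, the risk and the empirical risk are
\[
\ell(\theta,(x,y))=\log\big(1+e^{-y\ip\theta x}\big),\qquad L(\theta)=\E\,\ell(\theta,(X,Y)),\qquad \Ln(\theta)=\frac1n\sum_{i=1}^n\ell(\theta,(X_i,Y_i)).
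\]
Let $\theta^*$ minimize $L$. The model is \emph{well-specified} if $\P(Y=1|X)=\sigma(\ip{\theta^*}X)$, where $\sigma(s)=1/(1+e^{-s})$. We say that the MLE $\mle$ exists if $\Ln$ has a unique minimizer. Its excess risk is
\[
\Ex=L(\mle)-L(\theta^*),
\]
with $\Ex=+\infty$ when the MLE does not exist. Every upper bound on $\Ex$ is therefore also an existence statement. We write $\theta^*=\|\theta^*\|u^*$ with $u^*\in S^{d-1}$, and call $B=\max\{e,\|\theta^*\|\}$ the signal strength.

Define $Q_d(t)$ by $\P(\chi^2_d>Q_d(t))=e^{-t}$. By \cite{LM}, $Q_d(t)\leq d+2\sqrt{dt}+2t$. Our object of study is the guarantee
\begin{equation}\label{eq:goal}
\P\Big(\Ex\leq(1+\eps)\frac{Q_d(t)}{2n}\Big)\geq1-e^{-t}.
\end{equation}
We address two questions about it.
\begin{enumerate}
\item \emph{Sample size}: how large must $n$ be, in terms of $B,d,t$?
\item \emph{Design}: what must be assumed about $X$?
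\end{enumerate}

\subsection{Existing results}

\paragraph{Classical asymptotics.}
For a fixed well-specified distribution, $2n\Ex$ converges in law to $\chi^2_d$ \cite[Chapter~5]{vdV}. Hence \eqref{eq:goal} holds for large $n$, and $1+\eps$ cannot be replaced by a number smaller than $1$.

\paragraph{High-dimensional asymptotics.}
For a Gaussian design, with $B$ fixed and $d/n$ tending to a constant, Cand\`es and Sur \cite{CS} located the threshold for existence of the MLE. Above this threshold, the MLE is biased and more variable than classical theory predicts \cite{SC}.

\paragraph{Non-asymptotic guarantees.}
The closest work to ours is that of Chardon, Lerasle and Mourtada \cite{CLM}, which improves on \cite{CLL,OB,KvdG}. Their Theorem~1 concerns a well-specified model with $X\sim\gauss(0,I_d)$. It states that
\begin{equation}\label{eq:clm}
n\geq c_1B(d+t)\quad\Longrightarrow\quad\P\Big(\Ex\leq c_2\frac{d+t}n\Big)\geq1-e^{-t},
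\end{equation}
and its proof gives $c_2$ of order $10^{11}$. It also states that for $d\geq70$, $t\geq1$ and $n\leq c_3B(d+t)$, the MLE fails to exist with probability at least $e^{-t}$.

Beyond the Gaussian case, they consider designs that we call \emph{regular}. These are isotropic and sub-exponential, satisfy $\P(|\ip{u^*}X|\leq s)\leq cs$ for $s\geq1/B$, and obey the two-dimensional margin condition
\begin{equation}\label{eq:margin}
\P\Big(|\ip{u^*}X|\leq\frac cB,\ |\ip vX|\geq\frac{\max\{B^{-1},\|u^*-v\|\}}c\Big)\geq\frac1{cB}
\end{equation}
for all $v\in S^{d-1}$ with $\ip{u^*}v\geq0$. For these designs, their Theorem~3 gives \eqref{eq:clm} with an extra factor $\log^4B$ in both the sample size and the risk. Their Theorem~4 does the same for misspecified models, with $d+Bt$ in place of $d+t$.

Two later papers build on \cite{CLM} to study other quantities. Chen and Mazumdar \cite{CM} sharpen the Euclidean error of the MLE for a Gaussian design. Chardon, Pathak and Zhivotovskiy \cite{CPZ} determine, up to constants, the quantiles of the likelihood ratio statistic for worst-case and for Gaussian designs. For the excess risk, we know of no improvement on \cite{CLM}.

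\subsection{Summary of contributions}

\paragraph{Well-specified model, weak moment assumptions.}
Theorem~\ref{thm:main} establishes \eqref{eq:goal} for $n\geq C_\eps B(d+t)$. Even in the Gaussian case, this replaces the bound in \eqref{eq:clm} by the exact asymptotic one. The theorem only requires moments of some order $q>2$ and a lower bound on the Fisher information.

\paragraph{Well-specified model, arbitrary design.}
This follows from Theorem~\ref{thm:general}, which has no tail or margin assumption. The design enters only through the size of the region where the population risk is nearly quadratic.

\paragraph{Well-specified model, regular design.}
Theorem~\ref{thm:regular} removes the factor $\log^4B$ from the risk bound of \cite[Theorem~3]{CLM}, and lowers it to $\log^2B$ in the sample size. The remaining factor is necessary for this risk bound.

\paragraph{Misspecified model, Gaussian design.}
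Theorem~\ref{thm:mis} shows that the worst-case excess risk is of order $(d+Bt\sqrt{\log B})/n$. This lies strictly between the upper and lower bounds of \cite[Theorem~4]{CLM}.

\paragraph{Designs with independent coordinates.}
Problem~1 of \cite{CLM} asks whether \eqref{eq:margin} holds in typical directions for $B\gg\sqrt d$, or even for $B\asymp d$. Theorem~\ref{thm:iid} shows that it holds for $B$ up to $e^{d/c}$, and that Theorem~\ref{thm:main} applies throughout this range.

\subsection{Additional related work}

Our main proof combines two known uses of the PAC-Bayes inequality. The first is the smoothing of quadratic processes, due to Audibert and Catoni \cite{AC} and Oliveira \cite{Oli}, which \cite{CLM} adapted to the logistic Hessian. The second is the method of mixtures, used for quadratic forms in \cite{APS,HKZ} and for generalized linear models in \cite{LYJ}. We also use the self-concordance of the logistic loss, put forward by Bach \cite{Bach}.

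Finite-sample likelihood expansions under exponential moment conditions are developed in \cite{Spo}. For heavy-tailed covariates, exponential confidence has been obtained by replacing the MLE with a robust estimator \cite{CLL,PSBR}. Our results concern the unmodified MLE.

\subsection{Outline and notation}

\paragraph{Paper outline.}
The main results are stated in Section~\ref{sec:main} and illustrated in Section~\ref{sec:examples}. Section~\ref{sec:scheme} presents the method, and Sections~\ref{sec:tail}--\ref{sec:proof-examples} contain the proofs.

\paragraph{Notation.}
For a positive matrix $A$, let $\|v\|_A^2=\ip{Av}v$. Given $\delta\in\R^d$, we use throughout the random variables
\[
a=\ip{\theta^*}X,\qquad w=\sigma'(a)\in(0,1/4],\qquad \xi=\ind{Y=1}-\sigma(a),\qquad h=\ip\delta X,
\]
with a subscript $i$ for the $i$-th observation. We also set
\[
H=\E[wXX^\top],\qquad H_B=B^{-3}u^*u^{*\top}+B^{-1}(I_d-u^*u^{*\top}).
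\]
Thus $H$ is the Fisher information. For $X\sim\gauss(0,I_d)$, it is equivalent to $H_B$ up to universal constants \cite[Section~4.1]{CLM}. Finally, let
\[
D_a(h)=\log(1+e^{a+h})-\log(1+e^a)-\sigma(a)h.
\]
Since $\E[\xi X]=-\nabla L(\theta^*)=0$, whether or not the model is well-specified,
\begin{equation}\label{eq:decomp}
\ell(\theta^*+\delta,(X,Y))-\ell(\theta^*,(X,Y))=D_a(h)-\xi h,\qquad L(\theta^*+\delta)-L(\theta^*)=\E D_a(h).
\end{equation}
In proofs, $C$ denotes a constant that may change from line to line and never depends on $B,d,n,t$.

\section{Main results}\label{sec:main}

\subsection{Well-specified model, weak moment assumptions}

The first assumption bounds the mass and the moments of the design in slabs around the decision boundary.

\begin{assumption}\label{ass:slab}
For some $q\in(2,3]$ and $c\geq1$, all $s\geq1$ and all $v\in S^{d-1}$,
\[
\E\big[(1+|\ip vX|^q)\,\ind{|\ip{\theta^*}X|\leq s}\big]\leq cs/B.
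\]
\end{assumption}

The second says that the design is, up to a constant, at least as informative as a Gaussian one.

\begin{assumption}\label{ass:fisher}
For some $c\geq1$, one has $H\succcurlyeq c^{-1}H_B$.
\end{assumption}

The margin condition \eqref{eq:margin} implies Assumption~\ref{ass:fisher}. Indeed, restricting the expectation to the event in \eqref{eq:margin} gives $\|v\|_H^2\geq\sigma'(c)\|v\|_{H_B}^2/(2c^3)$.

\begin{theorem}\label{thm:main}
Let the model be well-specified, and let Assumptions~\ref{ass:slab} and~\ref{ass:fisher} hold. For every $\eps\in(0,1)$, there is a constant $C$ depending only on $\eps,c,q$ with the following property. If $t\geq1$ and
\[
n\geq CB(d+t),
\]
then with probability at least $1-e^{-t}$ the MLE exists and
\[
L(\mle)-L(\theta^*)\leq(1+\eps)\frac{Q_d(t)}{2n}\leq(1+\eps)\frac{d+2\sqrt{dt}+2t}{2n}.
\]
\end{theorem}

The Gaussian design satisfies both assumptions with universal constants (Proposition~\ref{prop:examples}). So the order of the sample size is optimal, by the non-existence result of \cite{CLM}. The risk bound is optimal up to the factor $1+\eps$, by the $\chi^2$ limit.

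\subsection{Well-specified model, arbitrary design}

The following property involves only $\theta^*$ and the law of $X$. It is invariant under linear changes of coordinates.

\begin{definition}\label{def:quad}
Let $\eta\in(0,1/4]$ and $r>0$. The problem is \emph{$(\eta,r)$-quadratic} if, whenever $\|\delta\|_H\leq r$,
\begin{align}
\E[w\,(h^2-\eta^2)_+]&\leq\eta\|\delta\|_H^2,\label{eq:Q1}\\
\E D_a(h)&\leq\tfrac{1+\eta}2\|\delta\|_H^2.\label{eq:Q2}
\end{align}
\end{definition}

Since $\E[wh^2]=\|\delta\|_H^2$, inequality \eqref{eq:Q1} is a Lindeberg-type condition, equivalent to
\[
\E[w\min\{h^2,\eta^2\}]\geq(1-\eta)\|\delta\|_H^2.
\]
Inequality \eqref{eq:Q2} compares the excess risk with its quadratic approximation. For $x\geq d$, let
\[
I_d(x)=\tfrac12\big(x-d-d\log(x/d)\big),
\]
so that $e^{-I_d(x)}$ is the Chernoff bound on $\P(\chi^2_d\geq x)$.

\begin{theorem}\label{thm:general}
Let the model be well-specified.
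\begin{enumerate}
\item If the problem is $(\eta,r)$-quadratic and $d\leq x\leq\eta nr^2/9$, then with probability at least
\[
1-2\exp\big(-I_d(x)+14\eta x\big)
\]
the MLE exists, $n\|\mle-\theta^*\|_H^2<x$, and $2n\Ex\leq(1+\eta)x$.
\item For every $\eps\in(0,1)$, there is $\eta\in(0,1/4]$ depending only on $\eps$ such that \eqref{eq:goal} holds whenever the problem is $(\eta,r)$-quadratic, $t\geq1$ and $n\geq(d+t)/(\eta r)^2$.
\end{enumerate}
\end{theorem}

The first part is explicit. The second uses a compactness argument when $d+t$ is bounded, and we do not track the dependence on $\eps$ there or in Theorems~\ref{thm:main} and~\ref{thm:regular}.

\subsection{Well-specified model, regular design}

A regular design may violate Assumption~\ref{ass:slab}, because its marginals can be of size $\log B$ inside a slab of mass $1/B$. The next result gives the exact cost. We say that $X$ is $K$-sub-exponential if $\P(|\ip vX|>Ks)\leq e^{-s}$ for all $s\geq1$ and $v\in S^{d-1}$. This follows from the definition used in \cite{CLM}.

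\begin{theorem}\label{thm:regular}
Let the model be well-specified, and let $X$ be $K$-sub-exponential and satisfy Assumption~\ref{ass:fisher}, as every regular design does. For $\eps\in(0,1)$ and $t\geq1$, the bound \eqref{eq:goal} holds as soon as
\[
n\geq CB\log^2(B)\,(d+t),
\]
where $C$ depends only on $\eps,c,K$.

Conversely, let $n=n_B$ satisfy $n/B\to\infty$ and $n/(B\log^2B)\to0$ as $B\to\infty$. Then there are well-specified problems in $\R^2$, with $\|\theta^*\|=B$ and designs that are regular with universal constants, for which $n\Ex\to\infty$ in probability.
\end{theorem}

\subsection{Misspecified model, Gaussian design}

Without the model assumption the $\chi^2$ limit is lost, and we only aim for the right order of magnitude.

\begin{theorem}\label{thm:mis}
Let $X\sim\gauss(0,I_d)$, and assume only that $L$ has a minimizer $\theta^*$. There is a universal constant $C$ such that, for $t\geq1$,
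\[
n\geq CB\big(d+Bt\sqrt{\log B}\big)\quad\Longrightarrow\quad\P\Big(\Ex\leq C\,\frac{d+Bt\sqrt{\log B}}n\Big)\geq1-e^{-t}.
\]
Conversely, for every $B\geq e$ there is a law of $Y$ given $X$ with $\|\theta^*\|=B$ such that, for all $t\geq1$, the MLE fails to exist with probability at least $e^{-t}$ if $n\leq B^2t\sqrt{\log B}$, and
\[
\liminf_{n\to\infty}\P\big(n\Ex\geq C^{-1}Bt\sqrt{\log B}\big)\geq e^{-t}.
\]
\end{theorem}

The terms involving $d$ are already necessary in the well-specified case.

\section{Examples of design distributions}\label{sec:examples}

\subsection{Log-concave and heavy-tailed distributions}

\begin{proposition}\label{prop:examples}
Assumptions~\ref{ass:slab} and~\ref{ass:fisher} hold for every $\theta^*\in\R^d$ in the following cases.
\begin{enumerate}
\item $X$ is centered, isotropic and log-concave. Then $q=3$ and $c$ is universal.
\item $X=RG$, where $G\sim\gauss(0,I_d)$ and $R>0$ are independent, and $\E[R^q+R^{-1}]\leq K$ for some $q\in(2,3]$. Then $c$ depends only on $K$.
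\end{enumerate}
\end{proposition}

The second case contains every multivariate Student distribution with finite variance.

\subsection{Distributions with i.i.d.\ coordinates}

For the Bernoulli design, uniform on $\{-1,1\}^d$, the behavior of the MLE depends on $u^*$. It is shown in \cite[Section~3.3]{CLM} that \eqref{eq:margin} holds only for $B=O(1)$ in a coordinate direction, and for $B=O(\sqrt d)$ in the diagonal direction. Typical directions are far more favorable.

\begin{theorem}\label{thm:iid}
Let $X$ have i.i.d.\ coordinates with mean $0$, variance $1$ and fifth absolute moment at most $K$. There is $c$ depending only on $K$ such that, for $d\geq c$, some set $A_d\subset S^{d-1}$ of uniform measure at least $1-2/d$ has the following property. If $u^*\in A_d$ and $B\leq e^{d/c}$, then Assumption~\ref{ass:slab} with $q=3$, Assumption~\ref{ass:fisher} and condition \eqref{eq:margin} all hold with constant $c$.
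\end{theorem}

The exponential order cannot be improved for the Bernoulli design. Indeed, for a fixed $x\in\{-1,1\}^d$ and a uniform $u^*$, the variable $\ip{u^*}x$ has density at most $1/2$ when $d\geq3$. So the slab in \eqref{eq:margin} meets the hypercube for a set of directions of measure at most $2^dc/B$. The smallest scale $1/B$ in \cite[Problem~1]{CLM} is therefore $e^{-\Theta(d)}$. We do not identify the constant in the exponent.

\section{Proof scheme and main lemmas}\label{sec:scheme}

\subsection{Localization by the radial derivative}

The analysis of \cite{CLM} bounds the empirical gradient at $\theta^*$ from above and the empirical Hessian from below. With heavy tails the first step is unavailable, since the gradient has only polynomial moments. We control instead the radial derivative of $\Ln$ on an ellipsoid around $\theta^*$.

\begin{lemma}\label{lem:loc}
If $\ip{\nabla\Ln(\theta^*+\delta)}\delta>0$ whenever $\|\delta\|_H=s$, then the MLE exists and $\|\mle-\theta^*\|_H<s$.
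\end{lemma}

\begin{proof}
A minimizer of $\Ln$ over the closed ellipsoid cannot lie on its boundary, so it is a global minimizer by convexity. The hypothesis also excludes a nonzero $\delta$ orthogonal to all the $X_i$. Hence $\Ln$ is strictly convex.
\end{proof}

The radial derivative is insensitive to large covariates. By convexity, \eqref{eq:decomp} and $\ell\geq0$, one observation contributes to $-n\ip{\nabla\Ln(\theta^*+\delta)}\delta$ the amount
\begin{equation}\label{eq:onepoint}
\xi h-hD_a'(h)\leq\xi h-D_a(h)\leq\ell(\theta^*,(X,Y)).
\end{equation}
In a well-specified model, summing over the two labels gives
\begin{equation}\label{eq:exact}
\E\big[e^{\xi h-D_a(h)}\,\big|\,X\big]=1,\qquad\E\big[e^{\ell(\theta^*,(X,Y))}\,\big|\,X\big]=2.
\end{equation}
We use the first identity for most values of $X$. We use the second, a one-point case of the Shtarkov sum identity exploited in \cite{CPZ}, for the rare values at which smoothing is too costly.

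\subsection{Smoothing}

Uniformity in $\delta$ comes from the PAC-Bayes inequality, which is Markov's inequality combined with the variational formula for the relative entropy $\mathrm{KL}$. See for instance \cite[Section~6.3]{CLM}.

\begin{lemma}\label{lem:pb}
Let $F_\zeta(x,y)$ be jointly measurable with $\E e^{F_\zeta(X,Y)}<\infty$ for $\zeta\in\R^d$, and let $\pi$ be a probability measure on $\R^d$. For $t\geq0$, with probability at least $1-e^{-t}$, every probability measure $\rho\ll\pi$ satisfies
\[
\int\Big(\sum_{i=1}^nF_\zeta(X_i,Y_i)-n\log\E e^{F_\zeta(X,Y)}\Big)\rho(\di\zeta)\leq\mathrm{KL}(\rho\|\pi)+t.
\]
\end{lemma}

Let $\phi$ be the Huber function, equal to $h^2/2$ for $|h|\leq\eta$ and to $\eta|h|-\eta^2/2$ otherwise, and set
\[
R_a(h)=D_a(h)-(1-\eta)w\phi(h).
\]
Since $|\sigma''|\leq\sigma'$, we have $D_a''(h)=\sigma'(a+h)\geq(1-\eta)w$ for $|h|\leq\eta$. Thus $R_a$ is convex, and it is nonnegative because $R_a(0)=R_a'(0)=0$. As $2\phi(h)\geq\min\{h^2,\eta^2\}$, an $(\eta,r)$-quadratic problem satisfies
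\begin{equation}\label{eq:R}
\E R_a(h)\leq\frac{1+\eta-(1-\eta)^2}2\|\delta\|_H^2\leq\frac{3\eta}2\|\delta\|_H^2\qquad\text{for }\|\delta\|_H\leq r.
\end{equation}

The next lemma is the key step. It bounds the radial derivative from below by a smoothed loss plus a curvature term, with an error that does not depend on $h$.

\begin{lemma}\label{lem:smooth}
Let $\lambda\in(0,1)$ and $\beta=(1-\eta)(\lambda-\lambda^2/2)$. Let $\gamma$ be a bounded centered random variable with variance $\tau^2$. For all real numbers $a,h$, with $w=\sigma'(a)$,
\[
\E_\gamma\Big[D_a(\lambda h+\gamma)+\beta w\min\Big\{\Big(h+\frac\gamma\lambda\Big)^2,\eta^2\Big\}\Big]\leq\lambda hD_a'(h)+\frac{w\tau^2}\lambda+(1-\lambda)\E_\gamma R_a\Big(\frac\gamma{1-\lambda}\Big).
\]
\end{lemma}

\subsection{Size of the quadratic region}

The assumptions on the design enter through the following estimate, which does not involve the labels.

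\begin{proposition}\label{prop:radius}
Let Assumption~\ref{ass:fisher} hold, and let $\eta\in(0,1/4]$.
\begin{enumerate}
\item Under Assumption~\ref{ass:slab}, the problem is $(\eta,\kappa/\sqrt B)$-quadratic for some $\kappa=\kappa(\eta,c,q)>0$.
\item If $X$ is $K$-sub-exponential, it is $(\eta,\kappa/(\sqrt B\log B))$-quadratic for some $\kappa=\kappa(\eta,c,K)>0$.
\end{enumerate}
\end{proposition}

\subsection{The case of bounded dimension}

The Chernoff bound recovers $Q_d(t)$ up to a factor $1+o(1)$ only when $d+t\to\infty$. The remaining case is covered by a uniform central limit theorem.

\begin{lemma}\label{lem:clt}
Fix $d$. Consider a sequence of well-specified $(\eta,r)$-quadratic problems and sample sizes $n$, along which $\eta\to0$ and $nr^2\to\infty$. Then the MLE exists with probability tending to $1$, and $(nH)^{1/2}(\mle-\theta^*)$ converges in law to $\gauss(0,I_d)$.
\end{lemma}

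\section{Proof of the deviation bound}\label{sec:tail}

\subsection{Proof of Lemma~\ref{lem:smooth}}

We have the three inequalities
\begin{align*}
\E_\gamma\phi(\lambda h+\gamma)&\leq\phi(\lambda h)+\tau^2/2,\\
\E_\gamma\min\{(h+\gamma/\lambda)^2,\eta^2\}&\leq\min\{h^2,\eta^2\}+\tau^2/\lambda^2,\\
(\lambda-\lambda^2/2)\min\{h^2,\eta^2\}&\leq\lambda h\phi'(h)-\phi(\lambda h).
\end{align*}
The first holds because $\phi'$ is $1$-Lipschitz, and the second by Jensen's inequality. The third is an equality for $|h|\leq\eta$. Its right-hand side is even, and has derivative $\lambda\eta-\lambda\phi'(\lambda h)\geq0$ for $h>\eta$. Together they give
\[
\E_\gamma\big[\phi(\lambda h+\gamma)+(\lambda-\lambda^2/2)\min\{(h+\gamma/\lambda)^2,\eta^2\}\big]\leq\lambda h\phi'(h)+\tau^2/\lambda.
\]
Multiply by $(1-\eta)w$, and add the expectation of the convexity inequality
\[
R_a(\lambda h+\gamma)\leq\lambda R_a(h)+(1-\lambda)R_a\Big(\frac\gamma{1-\lambda}\Big)\leq\lambda hR_a'(h)+(1-\lambda)R_a\Big(\frac\gamma{1-\lambda}\Big).
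\]
This proves the lemma.\qed

\subsection{Proof of the first part of Theorem~\ref{thm:general}}

After a linear change of coordinates, we may assume that $nH=I_d$. Then $n\E[wh^2]=\|\delta\|^2$, and \eqref{eq:Q1}, \eqref{eq:Q2} and \eqref{eq:R} apply to all vectors of Euclidean norm at most $3\sqrt{x/\eta}$.

Set $\lambda=1-\max\{d/x,\eta\}$. If $\lambda<\eta$, then $\lambda=1-d/x$, so $I_d(x)\leq\lambda x/2\leq\eta x$ and there is nothing to prove. We may thus assume that
\begin{equation}\label{eq:lambda}
\eta\leq\lambda\leq1-\eta,\qquad d/(1-\lambda)\leq x.
\end{equation}

\paragraph{Prior and posterior distributions.}
Let $g$ follow $\gauss(0,\lambda I_d)$ conditioned on $\|g\|^2\leq2\lambda d$, an event of probability at least $1/2$. Then $g$ is centered and $\nu:=\E\|g\|^2\leq\lambda d$. For $\|\delta\|^2=x$, it follows from \eqref{eq:lambda} that the vectors $g$, $g/(1-\lambda)$ and $\delta+g/\lambda$ all have norm at most $3\sqrt{x/\eta}$.

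Let $\rho_\delta$ be the law of $\lambda\delta+g$, and let $\pi=\gauss(0,\frac\lambda{1-\lambda}I_d)$. For $\|\delta\|^2=x$, comparing densities gives
\begin{align}
\mathrm{KL}(\rho_\delta\|\pi)&\leq\log2+\frac d2\log\frac1{1-\lambda}-\frac\nu{2\lambda}+\frac{1-\lambda}{2\lambda}(\lambda^2x+\nu)\notag\\
&=\log2+\frac d2\log\frac1{1-\lambda}+\frac{\lambda(1-\lambda)}2x-\frac\nu2.\label{eq:kl}
\end{align}

\paragraph{Auxiliary process.}
Let $\tau^2=\E_g\ip gX^2$. We split the error term of Lemma~\ref{lem:smooth} as $U+V$, where
\[
U=\frac w\lambda\min\{\tau^2,\eta^2\},\qquad V=\frac w\lambda(\tau^2-\eta^2)_++(1-\lambda)\E_gR_a\Big(\frac{\ip gX}{1-\lambda}\Big).
\]
For $\zeta\in\R^d$, let $M_\zeta=\beta w\min\{\ip\zeta X^2/\lambda^2,\eta^2\}$. These three quantities are nonnegative functions of $X$ alone, and $U,M_\zeta\leq\eta/4$. Define
\[
F_\zeta(X,Y)=U-M_\zeta+
\begin{cases}
\xi\ip\zeta X-D_a(\ip\zeta X)+V&\text{if }V\leq1,\\
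\ell(\theta^*,(X,Y))+\eta/4&\text{if }V>1.
\end{cases}
\]
For every $\delta$, we have $\lambda(\xi h-hD_a'(h))\leq\E_gF_{\lambda\delta+g}(X,Y)$. If $V\leq1$, this is Lemma~\ref{lem:smooth} with $\gamma=\ip gX$. If $V>1$, it follows from \eqref{eq:onepoint}, because then $F_\zeta\geq\ell(\theta^*,(X,Y))\geq0$. Summing over the sample yields
\begin{equation}\label{eq:dom}
-\lambda n\ip{\nabla\Ln(\theta^*+\delta)}\delta\leq\int\sum_{i=1}^nF_\zeta(X_i,Y_i)\,\rho_\delta(\di\zeta).
\end{equation}

\paragraph{Bound on the Laplace transform.}
By \eqref{eq:exact}, $\E[e^{F_\zeta}|X]$ equals $e^{U-M_\zeta}e^V$ if $V\leq1$, and $2e^{\eta/4}e^{U-M_\zeta}$ otherwise. Since $e^y\leq1+y+y^2$ for $|y|\leq1$, in both cases
\[
\E[e^{F_\zeta}|X]\leq e^{U-M_\zeta}(1+2V)\leq1+(1+\eta)U-(1-\eta)M_\zeta+3V.
\]
We bound the three expectations in turn. First, $n\E U\leq\nu/\lambda\leq x$. Second, Jensen's inequality gives $(\tau^2-\eta^2)_+\leq\E_g(\ip gX^2-\eta^2)_+$, so that by \eqref{eq:Q1}, \eqref{eq:R} and \eqref{eq:lambda},
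\[
n\E V\leq\frac{\eta\nu}\lambda+\frac{3\eta\nu}{2(1-\lambda)}\leq\frac52\eta x.
\]
Third, for $\|\delta\|^2=x$, applying \eqref{eq:Q1} to $\delta+g/\lambda$ gives
\[
n\int\E M_\zeta\,\rho_\delta(\di\zeta)\geq(1-\eta)^2\Big(\lambda-\frac{\lambda^2}2\Big)\Big(x+\frac\nu{\lambda^2}\Big).
\]
Now use $\log(1+y)\leq y$, $(1-\eta)^3\geq1-3\eta$ and $(\lambda-\lambda^2/2)(x+\nu/\lambda^2)\leq3x/2$. We obtain
\begin{align}
n\int\log\E e^{F_\zeta}\,\rho_\delta(\di\zeta)&\leq\frac\nu\lambda-\Big(\lambda-\frac{\lambda^2}2\Big)\Big(x+\frac\nu{\lambda^2}\Big)+\Big(1+\frac92+\frac{15}2\Big)\eta x\notag\\
&=\frac\nu2-\Big(\lambda-\frac{\lambda^2}2\Big)x+13\eta x.\label{eq:laplace}
\end{align}

\paragraph{Conclusion of the proof.}
Let $t=I_d(x)-14\eta x-\log2$, which we may assume positive. Combine Lemma~\ref{lem:pb} with \eqref{eq:kl}, \eqref{eq:dom} and \eqref{eq:laplace}. The terms $\nu/2$ cancel. Hence, with probability at least $1-e^{-t}$, every $\delta$ with $\|\delta\|^2=x$ satisfies
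\[
\lambda n\ip{\nabla\Ln(\theta^*+\delta)}\delta\geq\frac{\lambda x}2-\frac d2\log\frac1{1-\lambda}-13\eta x-\log2-t.
\]
As $\lambda\geq1-d/x-\eta$ and $1/(1-\lambda)\leq x/d$, the first two terms on the right sum to at least $I_d(x)-\eta x/2$. The right-hand side is therefore at least $\eta x/2>0$. Lemma~\ref{lem:loc} gives existence and $n\|\mle-\theta^*\|_H^2<x$. The risk bound follows from \eqref{eq:decomp} and \eqref{eq:Q2}.\qed

\section{Proof of Proposition~\ref{prop:radius}}

\subsection{Pointwise estimates}

Fix $\delta$, and let $\varrho^2=B\|\delta\|_{H_B}^2$. By Assumption~\ref{ass:fisher},
\begin{equation}\label{eq:rho}
\varrho^2\leq cB\|\delta\|_H^2,
\end{equation}
so we may assume $\varrho\leq1/4$ by taking $\kappa$ small. We can write
\[
h=\alpha a+W,\qquad W=\ip vX,\qquad|\alpha|\leq\varrho,\qquad\|v\|\leq e\varrho.
\]
Indeed, if $\|\theta^*\|\geq e$, take $\alpha=\ip{u^*}\delta/B$ and $v=\delta-\ip{u^*}\delta u^*$, so that $\alpha^2+\|v\|^2=\varrho^2$. Otherwise take $\alpha=0$ and $v=\delta$. Both \eqref{eq:Q1} and \eqref{eq:Q2} follow once we show $\E\Delta\leq\eta\|\delta\|_H^2$, where
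\[
\Delta=w(h^2-\eta^2)_++\big(2D_a(h)-wh^2\big)_+.
\]

If $|W|\leq(1+|a|)/4$, then $|h|\leq(1+|a|)/2$, so $|\sigma''|\leq\sigma'\leq2e^{-|a|/2}$ between $a$ and $a+h$. Taylor's formula gives
\begin{equation}\label{eq:near}
|2D_a(h)-wh^2|\leq Ce^{-|a|/2}\min\{h^2,|h|^3\}.
\end{equation}
If $|W|>(1+|a|)/4$, then $|h|\leq2|W|$. Since $D_a(h)\leq\min\{|h|,h^2/8\}$, we get
\begin{equation}\label{eq:far}
2D_a(h)\leq\min\{4|W|,W^2\}.
\end{equation}

\subsection{Designs satisfying Assumption~\ref{ass:slab}}

We have $w(h^2-\eta^2)_+\leq\eta^{2-q}e^{-|a|}|h|^q$ and $\min\{h^2,|h|^3\}\leq|h|^q\leq C(\varrho^q|a|^q+|W|^q)$. In the case of \eqref{eq:far}, we also have $|W|\leq C|W|^q(1+|a|)^{1-q}$. Hence in both cases
\[
\Delta\leq C\eta^{2-q}(\varrho^q+|W|^q)(1+|a|)^{1-q}.
\]
Moreover $(1+|a|)^{1-q}\leq(q-1)\int_1^\infty s^{-q}\ind{|a|\leq s}\,\di s$. Since $q>2$, Assumption~\ref{ass:slab} and \eqref{eq:rho} give
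\[
\E\Delta\leq C\eta^{2-q}\varrho^q\int_1^\infty\frac{cs^{1-q}}B\,\di s\leq C_{c,q}\Big(\frac\varrho\eta\Big)^{q-2}\|\delta\|_H^2.
\]
If $\|\delta\|_H\leq\kappa/\sqrt B$, then $\varrho\leq\sqrt c\,\kappa$. Taking $\kappa$ small proves the first claim.

\subsection{Sub-exponential designs}

By \eqref{eq:near} and \eqref{eq:far}, $\Delta\leq C(\varrho^2+W^2)$ always, and $\Delta\leq Ce^{-|a|/4}(\varrho^2+W^2)$ when $|W|\leq1/4$. Let $T=M\log B$, with $M\geq4$ to be chosen, and suppose that
\begin{equation}\label{eq:small}
(1+eK)\varrho T\leq\eta/2.
\end{equation}
We split $\E\Delta$ over three events.
\begin{itemize}
\item The event $|W|>eK\varrho T$ has probability at most $e^{-T}$. By the Cauchy--Schwarz inequality, it contributes at most $C_K\varrho^2e^{-T/2}$.
\item If $|W|\leq eK\varrho T$ and $|a|>T$, then $|W|\leq1/4$. This event contributes at most $C_K\varrho^2e^{-T/4}$.
\item On the remaining event, $|h|\leq\eta/2$. Hence $\Delta\leq(e^{\eta/2}-1)wh^2\leq\frac23\eta wh^2$.
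\end{itemize}
By \eqref{eq:rho}, $\E\Delta\leq(\frac23\eta+2cC_KB^{1-M/4})\|\delta\|_H^2$. As $B\geq e$, this is at most $\eta\|\delta\|_H^2$ for a suitable $M=M(\eta,c,K)$. Finally, \eqref{eq:small} holds when $\|\delta\|_H\leq\kappa/(\sqrt B\log B)$ with $\kappa$ small.\qed

\section{Proofs of the main results}

\subsection{Proof of Lemma~\ref{lem:clt}}

We follow the convexity argument of \cite{Pol,HP}. Normalize so that $nH=I_d$, and let $Z=\sum_i\xi_iX_i$. Fix $\delta$, to which Definition~\ref{def:quad} eventually applies. As $\E[\xi|X]=0$ and $\E[\xi^2|X]=w$, the variable $\ip Z\delta$ is centered with variance $\|\delta\|^2$. Since $|\xi|\leq1$,
\[
n\E[\xi^2h^2\ind{|\xi h|>2\eta}]\leq2n\E[w(h^2-\eta^2)_+]\leq2\eta\|\delta\|^2\to0.
\]
By Lindeberg's theorem, $Z$ converges in law to $\gauss(0,I_d)$.

Next let $\Psi(\delta)=\sum_iD_{a_i}(h_i)$. It dominates $\frac{1-\eta}2\sum_iw_i\min\{h_i^2,\eta^2\}$, whose mean tends to $\|\delta\|^2/2$ and whose variance is at most $\eta^2\|\delta\|^2$. By \eqref{eq:Q2}, the nonnegative difference has mean tending to $0$. Thus $\Psi(\delta)\to\|\delta\|^2/2$ in probability.

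For convex random functions, pointwise convergence in probability is uniform on compact sets \cite{Pol}. By \eqref{eq:decomp}, uniformly on compact sets,
\[
n\big(\Ln(\theta^*+\delta)-\Ln(\theta^*)\big)=\tfrac12\|\delta-Z\|^2-\tfrac12\|Z\|^2+o_P(1).
\]
Fix $s>0$. As $Z$ is tight, with probability tending to $1$ this function is larger on the sphere $\|\delta-Z\|=s$ than at $Z$. By convexity, its minimizers then form a nonempty subset of the corresponding ball. As this set is bounded, the $X_i$ span $\R^d$ and the minimizer is unique. Hence $\mle-\theta^*=Z+o_P(1)$.\qed

\subsection{Proof of the second part of Theorem~\ref{thm:general}}

\paragraph{Estimates on the quantile.}
Let $Q=Q_d(t)$, with $d\geq2$ and $t\geq1$. The law $\chi^2_d$ is log-concave, so it exceeds its mean with probability at least $1/e$ \cite[Lemma~5.4]{LV}. It also dominates $\chi^2_2$. Hence
\[
\max\{d,2t\}\leq Q\leq3(d+t).
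\]
Its density $f$ satisfies $f(y)\geq f(Q)e^{-(y-Q)/2}$ for $y\geq Q$. Using $\Gamma(m)\leq3(m/e)^m$ for $m=d/2\geq1$, we find
\[
e^{-t}\geq2f(Q)=\frac2Q\cdot\frac{(Q/2)^{d/2}e^{-Q/2}}{\Gamma(d/2)}\geq\frac{e^{-I_d(Q)}}{2Q}.
\]
Let $x=(1+\eps/2)Q$ and $c_\eps=\frac12(\frac\eps2-\log(1+\frac\eps2))>0$. Since $Q\geq d$,
\begin{equation}\label{eq:rate}
I_d(x)\geq I_d(Q)+c_\eps Q\geq t+c_\eps Q-\log(2Q).
\end{equation}

\paragraph{Conclusion of the proof.}
Suppose the claim fails for some $\eps$. Then there is a sequence of $(\eta,r)$-quadratic problems with $\eta\to0$ and $nr^2\geq(d+t)/\eta^2$, all violating \eqref{eq:goal}. Far enough along it, $d\leq x\leq\eta nr^2/9$ and $(1+\eta)x\leq(1+\eps)Q$. By \eqref{eq:Q2}, it suffices for a contradiction to show that, for some term of the sequence, the MLE exists and $n\|\mle-\theta^*\|_H^2<x$ with probability at least $1-e^{-t}$. After extracting a subsequence, one of two cases occurs.

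If $d+t\to\infty$, then $Q\to\infty$. By \eqref{eq:rate}, eventually $I_d(x)-14\eta x-\log2\geq t$, and the first part of the theorem concludes.

Otherwise $d$ is constant and $t\to t_\infty\in[1,\infty)$. By Lemma~\ref{lem:clt}, the probability in question tends to $\P(\chi^2_d<(1+\eps/2)Q_d(t_\infty))$, which is strictly larger than $1-e^{-t_\infty}$.\qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:regular}}

Both upper bounds follow by applying Proposition~\ref{prop:radius} with the value of $\eta$ given by the second part of Theorem~\ref{thm:general}. It remains to prove the converse in Theorem~\ref{thm:regular}.

Let $\theta^*=(B,0)$, $m=\log(B)\sqrt{B/n}\to\infty$ and $p=1/(n\sqrt m)$. For large $B$, we have $p\leq1/B$. Let $X$ equal each of $(0,\pm\log B)$ with probability $p/2$, and follow $\gauss(0,\Sigma)$ otherwise. Here $\Sigma$ is the diagonal matrix that makes $X$ isotropic, and $\Sigma\to I_2$ because $p\log^2B\to0$.

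This design is regular with universal constants. The atoms have norm $\log B$ and mass at most $1/B$, so they preserve the sub-exponential tails and the bound on the mass of slabs. For \eqref{eq:margin}, consider the event that $1/(2B)\leq|X^{(1)}|\leq1/B$, $|X^{(2)}|\geq1$ and $v_1v_2X^{(1)}X^{(2)}\geq0$. It has probability at least $1/(CB)$, and on it
\[
|\ip vX|\geq|v_1|/(2B)+|v_2|\geq C^{-1}\max\{B^{-1},\|u^*-v\|\}.
\]

Since $np\to0$, the sample can be coupled to agree, with probability tending to $1$, with a sample from the design $\gauss(0,\Sigma)$. Up to a rescaling of coordinates, this design is standard Gaussian. As $n/B\to\infty$, Propositions~\ref{prop:examples} and~\ref{prop:radius} show that Lemma~\ref{lem:clt} applies to it, with $\eta\to0$ slowly enough. Its Fisher information is diagonal, with second entry of order $1/B$. So the second coordinate $\vartheta$ of the MLE satisfies $|\vartheta|\log B\geq m|N_B|/C$, where $N_B$ converges in law to $\gauss(0,1)$.

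We now keep only the atoms in \eqref{eq:decomp}, and use $D_0(h)=\log\cosh(h/2)\geq|h|/2-\log2$. This gives
\[
n\Ex\geq np\,D_0(\vartheta\log B)\geq\frac{\sqrt m\,|N_B|}{2C}-\frac{\log2}{\sqrt m},
\]
which tends to infinity in probability.\qed

\subsection{Proof of Theorem~\ref{thm:mis}}

Let $S=\ip{u^*}X$ and $\Lambda=\sqrt{\log B}$. Note that $\xi=Y\sigma(-Ya)$.

\paragraph{Bound on the gradient.}
As in \cite[Lemma~8]{CLM}, we start from $\E[\xi a]=0$. It gives $\E|\xi a|=2\E(\xi a)_+\leq2\E[|a|e^{-|a|}]\leq C/B$. Since $\P(|a|\leq1)\leq C/B$, we deduce that
\[
\E[|\xi|(1+|a|)]\leq C/B,\qquad\E|\xi S|\leq C/B^2.
\]
(These bounds are trivial if $B=e$.) Let $W=\ip vX$ for a unit vector $v\perp u^*$, so that $W$ is independent of $a$. By H\"older's inequality and $|\xi|\leq1$,
\[
\E[|\xi|e^{|W|}]\leq\E[|\xi|(1+|a|)]^{2/3}\,\E[e^{3|W|}(1+|a|)^{-2}]^{1/3}\leq C/B.
\]
Hence $\E|\xi W|^k\leq Ck!/B$ for integers $k\geq2$. In the direction $u^*$,
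\[
\E|\xi S|^k\leq(4\Lambda)^{k-1}\E|\xi S|+\big(\E S^{2k}\,\P(|S|>4\Lambda)\big)^{1/2}\leq Ck!\,\frac\Lambda{B^2}(4\Lambda)^{k-2}.
\]
Apply Bernstein's inequality \cite[Theorem~2.10]{BLM} in the directions $\pm u^*$ and on a $1/2$-net, of size at most $5^d$, of the unit sphere of $(u^*)^\perp$. With probability at least $1-e^{-t}/2$,
\begin{equation}\label{eq:grad}
\|\nabla\Ln(\theta^*)\|_{H^{-1}}^2\leq CB\Big(\frac{d+t}{Bn}+\frac{(d+t)^2}{n^2}\Big)+CB^3\Big(\frac{\Lambda t}{B^2n}+\frac{\Lambda^2t^2}{n^2}\Big)\leq C_1\frac{d+B\Lambda t}n,
\end{equation}
where we used $n\geq B(d+B\Lambda t)$.

\paragraph{Bound on the curvature.}
Let $\eta=1/4$. By Propositions~\ref{prop:examples} and~\ref{prop:radius}, the problem is $(\eta,\kappa/\sqrt B)$-quadratic for a universal $\kappa$. Normalize so that $nH=I_d$, and let $x=C_2(d+B\Lambda t)$ with $C_2$ large. The condition on $n$ ensures that $x\leq n\kappa^2/B$.

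The quantity $J_\delta=w\min\{h^2,\eta^2\}$ lies in $[0,1]$, and is a $1$-Lipschitz function of $\sqrt w\,h$ that vanishes at $0$. Let
\[
Z=\sup_{\|\delta\|^2\leq x}\sum_{i=1}^n(\E J_\delta-J_{\delta,i}).
\]
Symmetrization and contraction \cite[Chapter~11]{BLM} give $\E Z\leq2\sqrt{xd}$. As $n\E J_\delta^2\leq x$, Bousquet's inequality \cite[Theorem~12.5]{BLM} gives $Z\leq C(\sqrt{xd}+\sqrt{xt}+t)\leq x/4$ with probability at least $1-e^{-t}/2$.

Now $D_a(h)\geq\frac38J_\delta$, and $n\E J_\delta\geq\frac34x$ when $\|\delta\|^2=x$. Together with \eqref{eq:grad}, this shows that on this sphere
\[
n\big(\Ln(\theta^*+\delta)-\Ln(\theta^*)\big)\geq\tfrac3{16}x-x\sqrt{C_1/C_2}>0.
\]
By convexity, the radial derivative is positive there. Lemma~\ref{lem:loc} and \eqref{eq:Q2} give the upper bound.

\paragraph{Lower bounds.}
Fix $u^*$, and let $\mu=\E[|S|\sigma(-B|S|)]$, so that $C^{-1}B^{-2}\leq\mu\leq\sqrt{2/\pi}\,B^{-2}$. Define $s_0$ by $\E[|S|\ind{|S|>s_0}]=\mu$. The left-hand side equals $\sqrt{2/\pi}\,e^{-s_0^2/2}$, so $s_0\geq2\Lambda$. Let $Y=\mathrm{sign}(S)$ if $|S|\leq s_0$, and $Y=-\mathrm{sign}(S)$ otherwise.

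At $Bu^*$, the components of $\nabla L$ orthogonal to $u^*$ vanish by independence. The remaining one is $\E[|S|\ind{|S|>s_0}]-\mu=0$. Hence $\theta^*=Bu^*$.

We have $p:=\P(YS<0)\leq\mu/s_0\leq1/(2B^2\Lambda)$. If $n\leq B^2\Lambda t$, then $u^*$ separates the sample with probability $(1-p)^n\geq e^{-2np}\geq e^{-t}$, and in that case the MLE does not exist.

Finally, as $n\to\infty$, $2n\Ex$ converges in law to $\|N\|^2$, where $N\sim\gauss(0,H^{-1/2}\E[\xi^2XX^\top]H^{-1/2})$ \cite[Example~5.25]{vdV}. Since $|\xi|\geq1/2$ when $|S|>s_0$, we have $\E[\xi^2S^2]\geq s_0\mu/4$. Also, $u^*$ is an eigenvector of $H$ with eigenvalue at most $CB^{-3}$. So $\ip{u^*}N$ has variance at least $B\Lambda/C$, and the last claim follows from the Gaussian tail.\qed

\section{Proofs of results from Section~\ref{sec:examples}}\label{sec:proof-examples}

In all the examples, $\E|\ip vX|^q$ is bounded uniformly over unit vectors $v$. Assumption~\ref{ass:slab} is then automatic for $s\geq B/e$, which covers the case $\|\theta^*\|\leq e$. For $s<B/e$, the slab is $\{|S|\leq s/B\}$, where $S=\ip{u^*}X$. As $|S|\leq1$ on it, we only need to consider $v\perp u^*$.

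\subsection{Proof of Proposition~\ref{prop:examples}}

\paragraph{Log-concave distributions.}
Condition \eqref{eq:margin} holds with a universal constant by \cite[Proposition~3]{CLM}, which gives Assumption~\ref{ass:fisher}. For a unit vector $v\perp u^*$, the pair $(S,\ip vX)$ has a centered isotropic log-concave density $f$ on $\R^2$. By \cite[Theorem~5.14]{LV}, $f\leq C$ everywhere, and $f\geq c_0$ on the disc of radius $1/9$ about the origin, with universal constants.

If $f(z)\geq c_0/e$, then $f\geq c_0/e$ on the convex hull of $z$ and this disc, which has area at least $\|z\|/9$. Hence $\|z\|\leq9e/c_0$. It follows that $f\leq f(0)/e$ on a circle of universal radius, and log-concavity gives $f(z)\leq Ce^{-\|z\|/C}$ for all $z$. Integrating $(1+|z_2|^3)f(z)$ over $|z_1|\leq s/B$ proves Assumption~\ref{ass:slab}.

\paragraph{Gaussian scale mixtures.}
Conditioning on $R$, for $v\perp u^*$ we get
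\[
\E[(1+|\ip vX|^q)\ind{|S|\leq s/B}]\leq C\,\E[R^{-1}+R^{q-1}]\,s/B.
\]
By Markov's inequality, $R\in[1/(4K),4K]$ with probability at least $1/2$. Given such an $R$, the Fisher information is $R^2$ times that of the standard Gaussian design at $R\theta^*$. This dominates $H_B/C_K$, which proves Assumption~\ref{ass:fisher}.\qed

\subsection{Proof of Theorem~\ref{thm:iid}}

We average characteristic functions over the direction, as Klartag and Sodin \cite{KS} do. That generic coefficients give anti-concentration at exponentially small scales is familiar from \cite{RV}. Here we also need the moments of $\ip vX$ inside the slab, uniformly in $v$.

Constants may depend on $K$, and $d$ is large in terms of $K$. Let $\varphi$ be the characteristic function of a coordinate, and set
\[
\Pi_u(\omega)=\max_{|J|=4}\prod_{j\notin J}|\varphi(\omega u_j)|,
\]
where $J$ ranges over subsets of $\{1,\dots,d\}$.

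\paragraph{The set of directions.}
Let $G\sim\gauss(0,I_d)$, and let $\widetilde X$ be the difference of two independent coordinates of $X$. The Paley--Zygmund inequality gives $\P(|\widetilde X|\geq1)\geq1/C$. Since $\E|\varphi(zG_1)|^2=\E e^{-z^2\widetilde X^2/2}$, there is $c_0>0$ such that
\[
\E|\varphi(zG_1)|\leq e^{-c_0\min\{z^2,1\}}\qquad\text{for all }z\in\R.
\]
Let $T=e^{c_0d/2}$ and $z_0=\log(d)/(2\sqrt d)$. Bounding the maximum over $J$ by a sum,
\[
\E\int_{z_0\leq|z|\leq T}\Pi_G(z)\,\di z\leq2d^4\big(e^{-c_0(d-4)z_0^2}+Te^{-c_0(d-4)}\big)\leq d^{-10}.
\]
With probability at least $1-2/d$, this integral is at most $d^{-9}$, $\sqrt d/2\leq\|G\|\leq2\sqrt d$ and $\|G\|_\infty\leq d^{1/6}/2$. Substituting $\omega=z\|G\|$, the uniform vector $u=G/\|G\|$ then satisfies
\begin{equation}\label{eq:good}
\|u\|_\infty\leq d^{-1/3},\qquad\int_{\log d\leq|\omega|\leq T}\Pi_u(\omega)\,\di\omega\leq d^{-8}.
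\end{equation}
We let $A_d$ be the set of unit vectors satisfying \eqref{eq:good}.

\paragraph{A weighted local limit theorem.}
Fix $u=u^*\in A_d$ and a unit vector $v\perp u$. Let $W=\ip vX$, and for $0\leq k\leq4$ let $\Phi_k(\omega)=\E[W^ke^{i\omega S}]$ and $m_k=\E W^k$. Note that $|\Phi_k|\leq C$. We claim that
\begin{equation}\label{eq:fourier}
\int_{-T}^T\big|\Phi_k(\omega)-m_ke^{-\omega^2/2}\big|\,\di\omega\leq Cd^{-1/3}.
\end{equation}
Each monomial in the expansion of $W^k$ involves at most four coordinates. By independence, $|\Phi_k|\leq K\|v\|_1^k\Pi_u\leq Kd^2\Pi_u$. With \eqref{eq:good}, this handles the range $|\omega|\geq\log d$.

Now let $|\omega|\leq\log d$. On $[-1/2,1/2]$, the function $\psi=\log\varphi$ has five bounded derivatives, with $\psi(z)=-z^2/2+O(|z|^3)$ and $\psi'(z)=-z+O(z^2)$. Differentiating the identity $\E e^{i(\omega S+yW)}=\exp\sum_j\psi(\omega u_j+yv_j)$ at $y=0$ gives
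\[
\Phi_k(\omega)=\Phi_0(\omega)P_k\big(b_1(\omega),\dots,b_k(\omega)\big),\qquad b_l(\omega)=\sum_jv_j^l\psi^{(l)}(\omega u_j),
\]
where $P_k$ is a fixed polynomial. Since $\ip uv=0$, we have $|b_1(\omega)|\leq C\omega^2\sum_j|v_j|u_j^2\leq C\omega^2\|u\|_\infty$. For $2\leq l\leq4$, we have $|b_l(0)|\leq C$ and $|b_l(\omega)-b_l(0)|\leq C|\omega|\|u\|_\infty$. Finally, $\Phi_0(\omega)=\exp(-\omega^2/2+O(|\omega|^3\|u\|_\infty))$. As $\Phi_k(0)=m_k$, the integrand in \eqref{eq:fourier} is at most $Cd^{-1/3}(1+|\omega|^3)e^{-\omega^2/2}$ on this range. The claim follows.

Let $f$ be a Schwartz function, so that $f(y)=\int\widehat f(\omega)e^{i\omega y}\di\omega$ with $|\widehat f(\omega)|\leq C_f/(1+\omega^2)$. Then $\E[W^kf(bS)]=b^{-1}\int\widehat f(\omega/b)\Phi_k(\omega)\,\di\omega$. Splitting this integral at $|\omega|=T$ and using \eqref{eq:fourier}, we get for $1\leq b\leq T^{1/4}$
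\begin{equation}\label{eq:llt}
\big|\E[W^kf(bS)]-m_k\E f(bG_1)\big|\leq\frac{C_f'}b\Big(d^{-1/3}+\frac{b^2}T\Big)\leq\frac{2C_f'}{b\,d^{1/3}}.
\end{equation}

\paragraph{Assumptions~\ref{ass:slab} and~\ref{ass:fisher}.}
Let $e\leq\|\theta^*\|=B\leq T^{1/4}$. For $1\leq s<B/e$, apply \eqref{eq:llt} with $f(y)=e^{-y^2}$, $b=B/s$ and $k\in\{0,4\}$. This gives $\E[(1+W^4)\ind{|a|\leq s}]\leq Cs/B$, and hence Assumption~\ref{ass:slab}.

If $B\|\delta\|_{H_B}^2=1$, then $h=\alpha a+\alpha'W$ for some unit vector $v\perp u^*$, with $\alpha^2+\alpha'^2=1$. Apply \eqref{eq:llt} with $b=B$ and $f(y)=y^{2-k}\sigma'(y)$, for $k=0,1,2$. As $m_0=m_2=1$ and $m_1=0$, the quantity $\E[wh^2]$ differs from its value under the Gaussian design by at most $Cd^{-1/3}/B$. Thus
\begin{equation}\label{eq:lowerH}
\E[wh^2]\geq1/(C_0B),
\end{equation}
which is Assumption~\ref{ass:fisher}.

\paragraph{The margin condition.}
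For the same $\delta$, \eqref{eq:llt} also gives $\E[w(1+a^2+h^4)]\leq C/B$. For $M\geq1$, let $E=\{|a|\leq M,\ |h|\geq1/M\}$. Then
\[
\E[wh^2\mathbf 1_{E^c}]\leq\frac{\E[wh^2|a|]}M+\frac{\E w}{M^2}\leq\frac C{MB}.
\]
For $M$ a large constant, \eqref{eq:lowerH} and the Cauchy--Schwarz inequality yield
\[
\frac1{2C_0B}\leq\E[wh^2\mathbf 1_E]\leq\sqrt{\frac{C\,\P(E)}B},
\]
so $\P(E)\geq1/(CB)$. Given a unit vector $v_0$ with $\ip{u^*}{v_0}\geq0$, apply this to $\delta=v_0/\varrho$, where
\[
\varrho^2=B^{-2}\ip{u^*}{v_0}^2+1-\ip{u^*}{v_0}^2\geq\max\{B^{-2},\|u^*-v_0\|^2/2\}.
\]
This proves \eqref{eq:margin}.

It remains to treat $\|\theta^*\|<e$, where $B=e$. Condition \eqref{eq:margin} depends only on $u^*$ and $B$, so it has just been proved, and it implies Assumption~\ref{ass:fisher}. Assumption~\ref{ass:slab} is automatic in this case. Since $T^{1/4}=e^{c_0d/8}$, the proof is complete.\qed

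\end{document}
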